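\documentclass{amsart}
\usepackage{amssymb}

\title[Self-duality of the Hopf algebra of double posets]{A Short Proof of the Self-Duality of the Hopf Algebra of Double Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}

\begin{document}

\begin{abstract}
Let $\BZ\mathbf D$ be the free module on the isomorphism classes of finite double posets. Malvenuto and Reutenauer made it into a Hopf algebra, and showed that it is self-dual for the scalar product which counts pictures. We attach to every bijection between double posets a nonnegative integer, its defect, which vanishes exactly on pictures. Self-duality is then read off from one addition formula for the defect. The same formula shows that taking linear extensions respects both the product and the coproduct. Finally, we prove the two forms of the Littlewood--Richardson rule for special double posets directly from the definitions, and find that they count the same words.
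\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Malvenuto and Reutenauer (\cite{MaRe} Th.~2.1) that double posets span a graded Hopf algebra, self-dual for the scalar product which counts pictures. Pictures between skew shapes go back to James and Peel \cite{JaPe} and to Zelevinsky \cite{Zele}; for the bialgebra of posets with a single order, see Schmitt \cite{Schm}.

The heart of the theorem is the identity
$$\langle EF,G\rangle=\langle E\otimes F,\delta G\rangle .$$
The proof in \cite{MaRe}, like that of Foissy, Malvenuto and Patras for preorders (\cite{FoMaPa} Prop.~21), restricts a picture $EF\to G$ to the two factors. Three things must then be verified: the image of $E$ is an ideal, the restrictions are pictures, and two such pictures can be glued into a picture. We also restrict, but we do so for arbitrary bijections, where gluing needs no justification. We count the pairs of elements at which a bijection fails to be a picture, and one formula for this number (Lemma~\ref{add}) replaces the three verifications. The original proof is already elementary; the gain is that no converse and no argument by contradiction remain.

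The formula extends the familiar one for the number of inversions of a concatenation of two words. Its closest precedent is due to Foissy, who weights all bijections by counts of pairs in order to deform the pairing on plane posets, see \cite{Foi2} Section~4.1. We also include the nondegeneracy of the scalar product. This is not part of self-duality as defined in \cite{MaRe}, and is due to Foissy, \cite{Foi1} Section~4. Our argument for it shortens his triangularity argument (see also \cite{FoMaPa} Section~5), with one integer in place of an ordering of all double posets.

We then recover the results of \cite{MaRe} on the internal product and on linear extensions, and their extension of the Littlewood--Richardson rule. For this rule the saving is larger. It is derived in \cite{MaRe} from three lemmas and two propositions on linear extensions, standardization and reading words, and we need none of them.

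Note that no result from the literature is used in the proofs. References to statements of \cite{MaRe} follow the arXiv version.

\section{The Hopf algebra of double posets}

\subsection{Self-duality and the defect of a bijection}

A {\it double poset} is a finite set $E$ with two strict partial orders $<_1$ and $<_2$. We view them as subsets $E_1$ and $E_2$ of $E\times E$, and we let maps act on pairs coordinatewise. Subsets of $E$ carry the induced orders. The module $\BZ\mathbf D$ has as basis the isomorphism classes of double posets, and is graded by cardinality.

The {\it product} $EF$ is the disjoint union of $E$ and $F$, with the orders
$$(EF)_1=E_1\cup F_1,\qquad (EF)_2=E_2\cup F_2\cup(E\times F).$$
For disjoint subsets $I,S$ of a double poset $G$, put
$$c_G(I,S)=|G_1\cap(S\times I)|.$$
When $G=I\sqcup S$, this number is zero exactly when $I$ is a lower ideal of $(G,<_1)$; we then call $(I,S)$ a {\it decomposition} of $G$. The {\it coproduct} is
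$$\delta G=\sum_{G=I\sqcup S,\ c_G(I,S)=0} I\otimes S,$$
and the counit $\epsilon$ takes the coefficient of the empty double poset.

A bijection $\phi:E\to F$ is a {\it picture} if $\phi(E_1)\subseteq F_2$ and $\phi^{-1}(F_1)\subseteq E_2$. The number of pictures $E\to F$ is denoted by $\langle E,F\rangle$. This defines a bilinear form on $\BZ\mathbf D$, which is symmetric since the inverse of a picture is a picture. Components of different degrees are orthogonal, and tensors are paired factor by factor.

\begin{theorem}\label{main}
With these operations, $\BZ\mathbf D$ is a graded Hopf algebra. It is self-dual: for all double posets $E,F,G$,
$$\langle EF,G\rangle=\langle E\otimes F,\delta G\rangle
\quad\mbox{and}\quad \langle\emptyset,G\rangle=\epsilon(G).$$
Moreover, the scalar product is nondegenerate.
\end{theorem}

Call {\it defect} of an arbitrary bijection $\phi:E\to F$ the number
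$$d(\phi)=|\phi(E_1)\setminus F_2|+|F_1\setminus\phi(E_2)|.$$
Thus the pictures are the bijections of defect zero.

\begin{lemma}\label{add}
Let $\alpha:EF\to G$ be any bijection. Put $I=\alpha(E)$ and $S=\alpha(F)$, and let $\phi:E\to I$ and $\psi:F\to S$ be the restrictions of $\alpha$. Then
$$d(\alpha)=d(\phi)+d(\psi)+c_G(I,S).$$
\end{lemma}

\noindent{\bf Proof.} Rename the elements so that $\alpha$ is the identity. Then
$$d(\alpha)=|(EF)_1\setminus G_2|+|G_1\setminus(EF)_2|,$$
and we count these pairs in each of the four blocks of $G\times G$:
$$
\begin{array}{c|cc|c}
\mbox{block} & (EF)_1 & (EF)_2 & \mbox{contribution to } d(\alpha)\\ \hline
I\times I & E_1 & E_2 & d(\phi)\\
S\times S & F_1 & F_2 & d(\psi)\\
I\times S & \emptyset & I\times S & 0\\
S\times I & \emptyset & \emptyset & c_G(I,S)
\end{array}
$$
Adding up the last column gives the formula. \hfill$\Box$

\medskip

\noindent{\bf Proof of theorem.} 1. {\it Self-duality.} A bijection $\alpha:EF\to G$ is the same thing as a splitting $G=I\sqcup S$ of the set $G$, together with bijections $\phi:E\to I$ and $\psi:F\to S$. By the lemma, $d(\alpha)=0$ if and only if $d(\phi)=d(\psi)=c_G(I,S)=0$. Hence
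$$\langle EF,G\rangle=\sum_{G=I\sqcup S,\ c_G(I,S)=0}\langle E,I\rangle\langle F,S\rangle=\langle E\otimes F,\delta G\rangle.$$
The equality $\langle\emptyset,G\rangle=\epsilon(G)$ holds by definition.

2. {\it The Hopf axioms.} Both $(EF)G$ and $E(FG)$ are the disjoint union of $E,F,G$, with $E\times F$, $E\times G$ and $F\times G$ added to the second order. Since $c_G$ is additive in each argument, both $(\delta\otimes id)\delta G$ and $(id\otimes\delta)\delta G$ are the sum of the $I\otimes J\otimes K$ over the splittings $G=I\sqcup J\sqcup K$ such that
$$c_G(I,J)+c_G(I,K)+c_G(J,K)=0.$$
A splitting of the set $EF$ is a pair of splittings $E=I\sqcup S$ and $F=I'\sqcup S'$. Its two parts are the double posets $II'$ and $SS'$, and since $(EF)_1=E_1\cup F_1$,
$$c_{EF}(II',SS')=c_E(I,S)+c_F(I',S').$$
Hence $\delta(EF)=\delta(E)\delta(F)$. The empty double poset is the unit, and the multiplicative map $\epsilon$ is a counit because $(\emptyset,G)$ and $(G,\emptyset)$ are decompositions. So $\BZ\mathbf D$ is a graded bialgebra, equal to $\BZ$ in degree $0$. As usual, it has the antipode $\sum_{k\geq0}(\epsilon-id)^{k}$, where powers are taken for convolution; the sum is finite in each degree.

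3. {\it Nondegeneracy.} Put $h(E)=|E_1|-|E_2|$. Given $x=\sum x_EE\neq0$, choose $F$ with $x_F\neq0$ and $h(F)$ minimal. Let $F'$ be $F$ with its two orders exchanged. A picture $\phi:E\to F'$ satisfies $\phi(E_1)\subseteq F_1$ and $\phi(E_2)\supseteq F_2$, so that $h(E)<h(F)$ unless $\phi$ is an isomorphism from $E$ onto $F$. Therefore $\langle x,F'\rangle=x_F\langle F,F'\rangle$. This is not zero, because the identity is a picture $F\to F'$. \hfill$\Box$

\medskip

Note that $x\mapsto\langle x,\cdot\rangle$ thus embeds $\BZ\mathbf D$ into its graded dual, and becomes an isomorphism of Hopf algebras over $\BQ$. It is not onto over $\BZ$: if $A$ has two elements and both its orders are empty, then $\langle E,A\rangle$ is $0$ or $2$ for every $E$.

\subsection{The internal product}

Call a bijection $\phi:E\to F$ {\it increasing} if $\phi(E_1)\subseteq F_2$. Let $E\times_\phi F$ be the set $E$ with first order $\phi^{-1}(F_1)$ and second order $E_2$. The {\it internal product} $E\circ F$ of \cite{MaRe} is the sum of the $E\times_\phi F$ over all increasing bijections $\phi$. The following is \cite{MaRe} Prop.~2.1; see also \cite{FoMaPa} Section~6.

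\begin{prop}
For all double posets $E,F,G$, one has $\langle E\circ F,G\rangle=\langle E,F\circ G\rangle$.
\end{prop}

\noindent{\bf Proof.} A bijection $\alpha:E\times_\phi F\to G$ is a picture exactly when $\psi=\alpha\phi^{-1}:F\to G$ and $\chi=\alpha^{-1}:G\to E$ are increasing. So $\langle E\circ F,G\rangle$ counts the triangles
$$E\stackrel{\phi}{\longrightarrow}F\stackrel{\psi}{\longrightarrow}G\stackrel{\chi}{\longrightarrow}E$$
of increasing bijections whose composite is the identity. Rotating the triangle, we get $\langle E\circ F,G\rangle=\langle F\circ G,E\rangle$, and the scalar product is symmetric. \hfill$\Box$

\section{Special double posets}

\subsection{Linear extensions}

A double poset is {\it special} if $<_2$ is total; these are the labelled posets of Stanley \cite{Stan}. Products, subsets and the double posets $E\times_\phi F$ inherit this property. So special double posets span a Hopf subalgebra $\BZ\mathbf{DS}$, closed under the internal product.

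For a word $w$ with distinct letters in a totally ordered set, let $st(w)$ be the permutation obtained by replacing each letter by its rank among the letters of $w$. We recall the operations on $\BZ\Sym=\bigoplus_n\BZ\Sym_n$, see \cite{MaRe0}. For $\sigma\in\Sym_n$ and $\tau\in\Sym_p$, the product $\sigma*\tau$ is the sum of the shuffles of the words $\sigma(1)\cdots\sigma(n)$ and $(n+\tau(1))\cdots(n+\tau(p))$. The coproduct is $\delta\sigma=\sum st(u)\otimes st(v)$, summed over the ways of writing the word $\sigma$ as a concatenation $uv$. The internal product is the composition of permutations of equal size, and is zero for different sizes. The scalar product $(\sigma,\tau)$ is $1$ if $\tau=\sigma^{-1}$, and $0$ otherwise.

A {\it linear extension} of $E$ is a word which lists each element of $E$ once, with $e$ before $e'$ whenever $e<_1e'$. For special $E$, let $L(E)$ be the sum of the $st(w)$ over its linear extensions $w$, ranks being taken for $<_2$.

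\begin{theorem}
The linear map $L:\BZ\mathbf{DS}\to\BZ\Sym$ is a surjective homomorphism of bialgebras. It preserves the scalar product and the internal product.
\end{theorem}

This is \cite{MaRe} Th.~3.1 and Th.~3.2, where the homomorphism property is credited to Blessenohl and Schocker \cite{BlSc}. Both halves of that property turn out to be cases of Lemma~\ref{add}. For the last two properties, we only condense the argument of \cite{MaRe}.

\medskip

\noindent{\bf Proof.} For a word $w$ with distinct letters, let $C_w$ be the set of its letters, with empty first order, and with the order of appearance in $w$ as second order. A listing $w$ of $G$ is a linear extension exactly when the identity map between $C_w$ and $G$, taken in either direction, has defect zero.

Apply Lemma~\ref{add} to the identity $C_uC_v=C_{uv}\to G$. It says that $uv$ is a linear extension of $G$ if and only if $u$ and $v$ are linear extensions of the two parts of a decomposition. Hence $\delta L=(L\otimes L)\delta$. Apply it to the identity $EF\to C_w$, where the term $c$ vanishes. It says that $w$ is a linear extension of $EF$ if and only if its subwords on $E$ and on $F$ are linear extensions. Since $E$ precedes $F$ for $<_2$, we get $L(EF)=L(E)*L(F)$. Clearly $L$ preserves the unit and the counit. It is onto, since each permutation is the image of a double poset with two total orders.

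Now let $E$ and $F$ have underlying set $[n]=\{1,\ldots,n\}$, with the natural order as $<_2$. For $\sigma\in\Sym_n$, the bijection $\phi=\sigma^{-1}:E\to F$ is increasing exactly when $\sigma$ is a linear extension of $E$. So it is a picture exactly when, in addition, $\sigma^{-1}$ is a linear extension of $F$. This gives $\langle E,F\rangle=(L(E),L(F))$. Finally, $E\times_\phi F$ has first order $\sigma(F_1)$, so its linear extensions are the $\sigma\circ\tau$, with $\tau$ a linear extension of $F$. Summing over the linear extensions $\sigma$ of $E$ gives $L(E\circ F)=L(E)\circ L(F)$. \hfill$\Box$

\subsection{The Littlewood--Richardson rule}

Let $\pi$ be a special double poset, identified with $[n]$ by means of its second order. A word $a_1\cdots a_n$ of positive integers {\it fits into} $\pi$ if
$$i<_1j\quad\Longrightarrow\quad a_i<a_j,\ \mbox{ or }\ a_i=a_j\mbox{ and }i<j.$$
Reversing both orders of $\pi$ gives a special double poset $\tilde\pi$, in which the element $i$ has rank $n+1-i$.

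Let $\nu=(\nu_1\geq\cdots\geq\nu_k>0)$ be a partition. The special double poset $\pi_\nu$ consists of the cells $(x,y)$ with $1\leq y\leq k$ and $1\leq x\leq\nu_y$; we call $y$ the row and $x$ the column. Its first order is the componentwise one. For the second, $(x,y)<_2(x',y')$ means that $y>y'$, or that $y=y'$ and $x<x'$.

A word on $[k]$ has {\it weight} $\nu$ if each letter $y$ occurs in it $\nu_y$ times. It is a {\it lattice permutation} if, for every $y$, no prefix contains more letters $y+1$ than letters $y$. Its {\it complement} is obtained by replacing each $y$ by $k+1-y$, and its {\it mirror image} by reading it backwards. The following is \cite{MaRe} Th.~3.4.

\begin{theorem}
For any special double poset $\pi$ and any partition $\nu$, the number $\langle\pi,\pi_\nu\rangle$ counts each of the following sets:

(i) the lattice permutations of weight $\nu$ whose complement fits into $\pi$;

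(ii) the lattice permutations of weight $\nu$ whose mirror image fits into $\tilde\pi$.
\end{theorem}

We shall see that the two sets are equal. The proof encodes a picture by the rows of its values, a classical device for skew shapes, see \cite{Zele} Section~3, \cite{FoGr} and \cite{Leeu}. Its first paragraph is the usual correspondence between standard tableaux and lattice permutations, \cite{Stan1} Prop.~7.10.3.

\medskip

\noindent{\bf Proof.} We may assume that $\nu$ is a partition of $n$, since otherwise all three numbers are zero. For a word $w$ of weight $\nu$, let $\phi_w:[n]\to\pi_\nu$ send the position of the $x$-th occurrence of the letter $y$ to the cell $(x,y)$. We obtain in this way, once each, the bijections whose inverse increases along rows. The inverse of $\phi_w$ also increases along columns exactly when, for each cell $(x,y+1)$ with $y\geq 1$, the $x$-th letter $y$ precedes the $x$-th letter $y+1$; that is, when $w$ is a lattice permutation. So the bijections $\pi\to\pi_\nu$ whose inverse carries $<_1$ into $<_2$ are the $\phi_w$, with $w$ a lattice permutation of weight $\nu$.

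The cell $\phi_w(i)$ lies in row $w_i$, and each row is filled in increasing order. By the definition of $<_2$ on $\pi_\nu$, the remaining condition for $\phi_w$ to be a picture is therefore
\begin{equation}\label{fit}
i<_1j\quad\Longrightarrow\quad w_i>w_j,\ \mbox{ or }\ w_i=w_j\mbox{ and }i<j.
\end{equation}
This says that the complement of $w$ fits into $\pi$, which proves (i).

The mirror image of $w$ has the letter $w_i$ in position $n+1-i$, which is the rank of $i$ in $\tilde\pi$. A relation $i<_1j$ of $\pi$ is reversed in $\tilde\pi$. There it requires that $w_j<w_i$, or that $w_j=w_i$ and $n+1-j<n+1-i$. This is again (\ref{fit}), which proves (ii). \hfill$\Box$

\medskip

For example, let $n=3$, with $2<_1 1$ as the only relation of the first order. Then (\ref{fit}) reads $w_2>w_1$, and the lattice permutations which satisfy it are $121$ and $123$. This agrees with the product of Schur functions $s_{11}s_1=s_{21}+s_{111}$.

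\end{document}
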